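\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfstartview=FitH]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Rep}{Rep}

\title{Hill's equation and the tensor category for the $W(2,2)$ vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

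\begin{document}

\begin{abstract}
Let $\cC$ be the category of $C_1$-cofinite grading-restricted generalized modules for the $W(2,2)$ vertex operator algebra. We give a short proof of the theorem of Adamovi\'c, Peng, Radobolja and Yang describing $\cC$: it consists of the finite length modules with composition factors $L[r]$, $r\in\Z_{>0}$, it is a rigid braided tensor category, and its semisimple objects form a tensor category equivalent to $\Rep\slt$. We first show that $L[r]$ is freely generated, under the modes $L(-n),W(-n)$ with $n\ge2$, by an $r$-dimensional $\slt$-module. Then we realize the $W(2,2)$ vertex algebra as the $SL_2$-invariants of a vertex algebra generated by the Virasoro field and two solutions of Hill's equation. This gives the equivalence explicitly and shows that it is braided. The fusion rules and the rigidity of simple objects come with it.
\end{abstract}

\maketitle

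\section{Introduction}

The Lie algebra $W(2,2)$, known in physics as $\mathfrak{bms}_3$, extends the Virasoro algebra by an abelian field of weight two. Zhang and Dong \cite{ZD} associated to it a simple vertex operator algebra $V$, which is neither rational nor $C_2$-cofinite. Its highest weight modules, their subsingular vectors and their free field realizations were studied in \cite{R,AR,JLPZ}.

Adamovi\'c, Peng, Radobolja and Yang \cite{APRY} recently described the category $\cC$ of $C_1$-cofinite grading-restricted generalized $V$-modules at every nonzero central charge. Let $L[r]$ be the irreducible module of highest weight $(\frac{1-r}2,0)$. Their theorem has four parts. First, $\cC$ is the category of finite length modules with composition factors among the $L[r]$, $r\in\Z_{>0}$, and is a braided tensor category. Second, the $L[r]$ obey the Clebsch--Gordan rule. Third, $\cC$ is rigid. Fourth, the subcategory $\cC^s$ of finite direct sums of the $L[r]$ is tensor equivalent to the category $\Rep\slt$ of finite-dimensional $\slt$-modules.

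The proof in \cite{APRY} starts from the submodule structure of Verma modules and computes fusion rules with Frenkel--Zhu bimodules. Rigidity of simple objects comes from the Etingof--Penneys criterion \cite{EP}. The equivalence comes from the Kazhdan--Wenzl classification \cite{KW}, whose parameter is fixed by a four-point function calculation. A later theorem of McRae \cite{M3} gives rigidity for any simple self-contragredient vertex operator algebra whose $C_1$-cofinite modules are closed under contragredients. It can replace the rigidity step, but not the other three.

We prove all four parts (Theorems \ref{thm:length}, \ref{thm:braided}, \ref{thm:fusion}, \ref{thm:equiv} and \ref{thm:rigid}) without any of these tools. There are two ideas. The first is that the operators
\[
-L(1),\qquad -2L(0),\qquad L(-1)-\tfrac6c\,W(-2)L(1)
\]
form an $\slt$-triple on a natural subspace of every module, and this subspace generates freely under the modes $L(-n),W(-n)$, $n\ge2$. The codimension of $C_1(M)$ is therefore additive, and finite length follows by induction. The second is to adjoin to $V$ two solutions of Hill's equation $\psi''+\frac6cW\psi=0$ with Wronskian $1$. The resulting vertex algebra $\cA$ has an action of $SL_2$, and $E\mapsto(\cA\otimes E)^{SL_2}$ is the desired equivalence. It respects the braiding as well, so $\cC^s$ is symmetric.

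Several ingredients have earlier sources. The differentiation argument in Proposition \ref{prop:free} follows a method of Billig \cite{B}, adapted to $W(2,2)$ by Jiang and Pei and by Radobolja; see \cite[Section 3]{R}. Bases of $L[r]$ are known from \cite{R,JLPZ}. The action of $SL_2$ on normalized solutions of Hill's equation is classical in the theory of Virasoro coadjoint orbits; see \cite[Chapter 7]{O}. Our functor is the orbifold functor of Kirillov \cite{Ki} and McRae \cite{M1}, which goes back to the duality of Dong, Li and Mason \cite{DLM}. We show that it is monoidal by a dimension count using Nahm's inequality \cite{N}, which we reprove. Beyond standard vertex algebra theory, we quote two general theorems of a kind also used in \cite{APRY}: the existence of the tensor product structure on $C_1$-cofinite modules, and the passage of rigidity from simple to finite length modules. No result of \cite{APRY} is used.

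Section 2 constructs the $\slt$-action and proves freeness. Section 3 describes $\cC$ as an abelian category and corrects an intermediate statement of \cite{APRY}. In Section 4 we build $\cA$ and obtain the fusion rules. Section 5 contains the equivalence with $\Rep\slt$ and rigidity.

\section{The algebra $W(2,2)$ and an $\slt$-action}

Fix $c\in\C^\times$ and put $\kappa_n=\frac{n^3-n}{12}c$. The Lie algebra $\W=W(2,2)$ is spanned by $L(n),W(n)$, $n\in\Z$, and two central elements. We let both central elements act by $c$; any pair of nonzero central charges reduces to this case by rescaling the $W(n)$. The relations on a module are then
\begin{align}
[L(n),L(-k)]&=(n+k)L(n-k)+\delta_{n,k}\kappa_n,\qquad [W(n),W(k)]=0,\notag\\
[L(n),W(-k)]&=[W(n),L(-k)]=(n+k)W(n-k)+\delta_{n,k}\kappa_n.\label{eq:comm}
\end{align}
Let $\W^+$ be the span of the $L(n),W(n)$ with $n>0$. We write $L(h_L,h_W)$ for the irreducible module generated by a vector $v$ with $\W^+v=0$, $L(0)v=h_Lv$ and $W(0)v=h_Wv$. For $r\in\Z_{>0}$ set $L[r]=L(\frac{1-r}2,0)$.

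Put
\[
\fn=\spn\{L(-n),W(-n):n\ge2\},\qquad \fl=\spn\{L(-n):n\ge2\},
\]
and $B=\C[W(-2),W(-3),\dots]$. By the PBW theorem, $U(\fn)=U(\fl)\otimes B$. For a $\W$-module $M$ define
\[
\Omega(M)=\{m\in M: L(n)m=0\text{ for }n\ge2,\ \ W(n)m=0\text{ for }n\ge-1\}.
\]

\begin{lemma}\label{lem:sl2}
The operators
\[
e=-L(1),\qquad h=-2L(0),\qquad f=L(-1)-\tfrac6c\,W(-2)L(1)
\]
preserve $\Omega(M)$ and define an action of $\slt$ on it.
\end{lemma}

\begin{proof}
Stability under $L(0)$ and $L(1)$ is immediate from the relations. Let $m\in\Omega(M)$. For $n\ge-1$ we have $W(n)fm=(n+1)W(n-1)m=0$. For $n\ge2$,
\[
L(n)fm=(n+1)L(n-1)m-\tfrac6c\big((n+2)W(n-2)+\delta_{n,2}\tfrac c2\big)L(1)m .
\]
Every term vanishes if $n>2$, and for $n=2$ we get $3L(1)m-3L(1)m=0$. So $fm\in\Omega(M)$. Finally $[h,e]=2e$, $[h,f]=-2f$, and $[e,f]=h+\frac{18}cW(-1)L(1)$, which equals $h$ on $\Omega(M)$.
\end{proof}

\begin{proposition}\label{prop:free}
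Let $E\subset\Omega(M)$ be an $\slt$-submodule. Then $U(\fn)E$ is a $\W$-submodule of $M$, and the action map $\mu:U(\fn)\otimes E\to U(\fn)E$ is bijective. The module $U(\fn)E$ is irreducible if and only if $E$ is.
\end{proposition}

\begin{proof}
Every $L(n)$ and $W(n)$ maps $E$ into $U(\fn)E$; for $L(-1)$ use $L(-1)=f+\frac6cW(-2)L(1)$. Induction on the length of monomials in $U(\fn)$ shows that $U(\fn)E$ is a submodule. We claim that
\begin{itemize}
\item[$(*)$] for each nonzero $\xi\in U(\fn)\otimes E$, the submodule generated by $\mu(\xi)$ contains a nonzero vector of $E$.
\end{itemize}
Note that $N=BE$ is stable under all $W(j)$ and is killed by those with $j\ge-1$. Also $\kappa_n\ne0$ for $n\ge2$.

Suppose first that $\xi\in B\otimes E$, and view it as a polynomial with coefficients in $E$. If it is not constant, let $n$ be the largest index for which $W(-n)$ occurs. By \eqref{eq:comm},
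\[
L(n)\mu(\xi)=\kappa_n\,\mu\big(\partial\xi/\partial W(-n)\big).
\]
The derivative is nonzero and has smaller degree, so repeating this step proves $(*)$ for $\xi$. In particular $\mu$ identifies $B\otimes E$ with $N$.

Now let $\xi\in U(\fl)\otimes N$ have PBW degree $k\ge1$ and leading term $\sigma\in S^k(\fl)\otimes N$. Let $n$ be the largest index for which $L(-n)$ occurs in $\sigma$. For $m\in N$, commuting $W(n)$ to the right gives
\[
W(n)L(-n_1)\cdots L(-n_j)m=\sum_{i=1}^j\Big(\prod_{t\ne i}L(-n_t)\Big)[W(n),L(-n_i)]\,m+\cdots,
\]
where each omitted term is a product of at most $j-2$ elements of $\fl$ applied to a vector of $N$. If $n_i\le n$, then $[W(n),L(-n_i)]m=\delta_{n,n_i}\kappa_nm$. Hence $W(n)\mu(\xi)=\mu(\xi')$, where $\xi'$ has degree $k-1$ and leading term $\kappa_n\,\partial\sigma/\partial L(-n)\neq0$. After $k$ steps we reach the first case. This proves $(*)$.

By $(*)$, $\mu$ is injective and every nonzero submodule of $U(\fn)E$ meets $E$ in a nonzero $\slt$-submodule. So $U(\fn)E$ is irreducible if $E$ is. Conversely, a nonzero proper submodule $E_0\subset E$ gives the nonzero proper submodule $U(\fn)E_0$.
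\end{proof}

\begin{corollary}\label{cor:free}
As a $U(\fn)$-module, $L(h_L,0)$ is free on the irreducible $\slt$-module of highest weight $-2h_L$. Its rank is finite exactly when it is one of the $L[r]$, and $L[r]$ has rank $r$.
\end{corollary}

\begin{proof}
Let $v$ be the highest weight vector. Since $W(0)v=0$, the vector $W(-1)v$ is killed by $\W^+$, so it is zero. Thus $v\in\Omega(L(h_L,0))$, $ev=0$ and $hv=-2h_Lv$. Apply Proposition \ref{prop:free} to $E=U(\slt)v$.
\end{proof}

\section{$C_1$-cofinite modules}

The universal vertex operator algebra of $\W$ is the vacuum module $V=U(\fn)\vac$, with generators $\omega=L(-2)\vac$ and $W=W(-2)\vac$. Proposition \ref{prop:free} with $E=\C\vac$ recovers the fact \cite{ZD} that $V$ is simple. So $V=L[1]$, and weak $V$-modules are the same as $\W$-modules in which each vector is killed by $L(n)$ and $W(n)$ for $n\gg0$.

A grading-restricted generalized module is a direct sum of finite-dimensional generalized $L(0)$-eigenspaces, with weights bounded below in each coset of $\Z$. On its contragredient, $L(n)$ and $W(n)$ act as the transposes of $L(-n)$ and $W(-n)$. An irreducible such module is some $L(h_L,h_W)$, because $L(0)$ and $W(0)$ have a common eigenvector in a lowest weight space. It is therefore self-contragredient.

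\begin{definition}
For a grading-restricted generalized $V$-module $M$, let $C_1(M)$ be the span of the vectors $a_{-1}m$, with $m\in M$ and $a\in V$ of positive weight. Put $d(M)=\dim M/C_1(M)$. The category $\cC$ consists of the $M$ with $d(M)<\infty$.
\end{definition}

Since $\omega$ and $W$ strongly generate $V$, the iterate formula gives the usual identity $C_1(M)=\fn M$. If $T$ is a graded complement of $\fn M$, then $M=U(\fn)T$ by induction on weight. Thus objects of $\cC$ are finitely generated, and $d(M)=0$ forces $M=0$.

\begin{proposition}\label{prop:simple}
The irreducible objects of $\cC$ are the modules $L[r]$, $r\in\Z_{>0}$, and $d(L[r])=r$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:free} it suffices to show that $d(M)=\infty$ for $M=L(h_L,h_W)$ with $h_W\ne0$. Let $v'$ be a highest weight vector of $M'$ and put $\theta_k=W(-1)^kv'$. For $n\ge1$,
\[
W(n)\theta_k=0,\qquad L(n)\theta_k=2k\,h_W\,\delta_{n,1}\,\theta_{k-1}.
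\]
So the $\theta_k$ are nonzero and vanish on $\fn M$. They have distinct weights, hence are linearly independent.
\end{proof}

\begin{lemma}\label{lem:add}
Let $0\to K\to M\to N\to0$ be an exact sequence of grading-restricted generalized modules. Then $d(M)\le d(K)+d(N)$, with equality if $N$ is free over $U(\fn)$.
\end{lemma}

\begin{proof}
The functor $M\mapsto M/\fn M$ is right exact. If $N$ is free, the sequence splits over $U(\fn)$.
\end{proof}

\begin{theorem}\label{thm:length}
The objects of $\cC$ are exactly the finite length generalized modules whose composition factors are among the $L[r]$. In particular, $\cC$ is closed under submodules, quotients and contragredients.
\end{theorem}

\begin{proof}
Such a finite length module lies in $\cC$ by Lemma \ref{lem:add}. Conversely, let $0\ne M\in\cC$. Being finitely generated, $M$ has a maximal proper submodule $K$. By Proposition \ref{prop:simple}, $M/K\cong L[r]$ for some $r$. This module is free over $U(\fn)$, so $d(K)=d(M)-r$, and we finish by induction on $d(M)$. The last assertion follows, since $L[r]'\cong L[r]$.
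\end{proof}

\begin{theorem}\label{thm:braided}
The category $\cC$ is an abelian braided tensor category.
\end{theorem}

\begin{proof}
If the category of $C_1$-cofinite grading-restricted generalized modules for a vertex operator algebra is closed under contragredients, then it carries the braided tensor structure of Huang, Lepowsky and Zhang \cite{HLZ}. This is \cite[Theorem 2.3]{M2}, based on \cite{CJORY}; Huang \cite[Theorem 1.2]{H} has since removed the hypothesis. Theorem \ref{thm:length} verifies the hypothesis and shows that $\cC$ is abelian.
\end{proof}

The next remark is not needed for the proofs. It explains why we used irreducible quotients above instead of highest weight filtrations.

\begin{remark}
It is stated in \cite[Proposition 3.4]{APRY} that every highest weight module in $\cC$ is irreducible. This is not the case. Let $v$ generate the Verma module of highest weight $(-1,0)$. Then $w=W(-1)v$ is a singular vector of weight $(0,0)$. Dividing by the maximal proper submodule of $U(\W)w$ gives a module $M$ containing $V$, with vacuum $w$.

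In $M/V$ the vector $f^3v$ is killed by $\W^+$, by Lemma \ref{lem:sl2}. Lift it to $s\in M$ of weight $2$. Then $L(n)s$ and $W(n)s$ lie in $V_{(2-n)}$ for $n\ge1$, so they vanish unless $n=2$. We have
\[
W(2)L(-2)w=L(2)W(-2)w=\tfrac c2w,\qquad W(2)W(-2)w=0 .
\]
Hence we can add to $s$ a combination of $L(-2)w$ and $W(-2)w$ to make $\W^+s=0$. Now $U(\W)s$ has weights at least $2$, so it does not contain $w$. By Proposition \ref{prop:free}, the highest weight module $M/U(\W)s$ is an extension of $L[3]$ by $L[1]$. It lies in $\cC$ and does not split. In particular, $\cC$ is not semisimple.
\end{remark}

\section{The fusion rules}

Let $G=SL_2(\C)$. We identify $\Rep\slt$ with the category of finite-dimensional algebraic $G$-modules, and write $E_r$ for the irreducible one of dimension $r$.

\subsection{A vertex algebra attached to Hill's equation}
Consider the Lie conformal algebra generated by a Virasoro element $\omega$ and two even elements $\psi_1,\psi_2$ with
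\[
[\omega_\lambda\psi_i]=(\partial-\tfrac12\lambda)\psi_i,\qquad[{\psi_i}_\lambda\psi_j]=0 .
\]
Thus the $\psi_i$ are commuting primary fields of weight $-\frac12$. By the PBW theorem, its universal enveloping vertex algebra at central charge $c$ (see \cite[Section 4.7]{K}) is
\[
U(\fl)\otimes P,\qquad P=\C[\partial^k\psi_i:k\ge0,\ i=1,2],\qquad\partial=L(-1).
\]
Here $P$ is a commutative vertex subalgebra, so $Y(a,x)b=(e^{x\partial}a)b$ for $a,b\in P$. For $n\ge-1$, the operator $L(n)$ kills $\vac$ and normalizes the span of the modes of the $\psi_i$, so it acts on $P$ as a derivation.

Write $\psi$ for the column vector with entries $\psi_1,\psi_2$, and use primes for $\partial$. The Virasoro relations give $L(n)\partial^k\psi=0$ for $n>k$, and
\begin{equation}\label{eq:psi}
L(1)\psi'=-\psi,\qquad L(1)\psi''=0,\qquad L(2)\psi''=-3\psi .
\end{equation}
Hence the Wronskian $D=\det(\psi,\psi')$ is killed by $L(n)$ for all $n\ge0$. Let $I\subset P$ be the ideal generated by the $\partial^k(D-1)$, $k\ge0$. It is stable under $L(n)$ for $n\ge-1$ and under all modes of the $\psi_i$. By the PBW theorem, $U(\fl)\otimes I$ is then stable under all modes of $\omega,\psi_1,\psi_2$, so it is a vertex algebra ideal. We define
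\[
\cA=U(\fl)\otimes A,\qquad A=P/I .
\]
This vertex algebra is $\frac12\Z$-graded by $L(0)$, though its weights are not bounded below. The group $G$ acts on $\cA$ by automorphisms fixing $\omega$, with $\gamma\in G$ sending $\psi$ to $\gamma^{-1}\psi$.

\begin{lemma}\label{lem:hill}
Put $W=\frac c6\det(\psi',\psi'')\in A$. The modes of $\omega$ and $W$ make $\cA$ a $\W$-module, this action commutes with $G$, and
\begin{equation}\label{eq:hill}
\psi''+\tfrac6c\,W\psi=0 .
\end{equation}
\end{lemma}

\begin{proof}
In $A$ we have $\det(\psi,\psi')=1$, and differentiating gives $\det(\psi,\psi'')=0$. Cramer's rule now reads $\psi''=\det(\psi'',\psi')\psi$, which is \eqref{eq:hill}. The vector $W$ is $G$-invariant of weight $2$, and \eqref{eq:psi} gives
\[
L(1)W=-\tfrac c6\det(\psi,\psi'')=0,\qquad L(2)W=\tfrac c6\det(\psi',-3\psi)=\tfrac c2\vac ,
\]
and $L(n)W=0$ for $n\ge3$. By the commutator formula these identities give \eqref{eq:comm}. The modes of $W$ commute with each other because $A$ is commutative.
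\end{proof}

\begin{proposition}\label{prop:PW}
Let $R\subset A$ be the subalgebra generated by the entries of the matrix $g=(\psi,\psi')$. Then $R$ is the coordinate ring $\C[G]$, with $G$ acting by left translations. It is an $\slt$-submodule of $\Omega(\cA)$, with $\slt$ acting by infinitesimal right translations. Moreover $\cA=U(\fn)\otimes R$.
\end{proposition}

\begin{proof}
Since $\det g=1$, there is a surjection $\C[G]\to R$. Define a homomorphism $P\to\C[G]$ by sending $\psi,\psi'$ to the two columns of coordinate functions and all higher derivatives to zero. It kills $D-1$. It also kills $\partial^kD$ for $k\ge1$, because each term $\det(\partial^i\psi,\partial^j\psi)$ of $\partial^kD$ has $i=j=1$ or $\max(i,j)\ge2$. So it descends to $A$ and is a left inverse of $\C[G]\to R$. Thus $R=\C[G]$, and $G$ acts by left translations by definition.

On $A$, the modes $W(n)$ with $n\ge-1$ vanish, and $W(-2-k)$ is multiplication by $\partial^kW/k!$. The derivations $L(n)$ with $n\ge2$ kill $\psi$ and $\psi'$. Hence $R\subset\Omega(\cA)$. The operators $e,h,f$ are derivations of $A$. By \eqref{eq:psi} and \eqref{eq:hill} they send $g$ to
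\[
(0,\psi)=g\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
(\psi,-\psi')=g\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
(\psi',0)=g\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
respectively. These are the infinitesimal right translations.

Finally, \eqref{eq:hill} shows that the subalgebra $BR$ of $A$ is closed under $\partial$, so it equals $A$. Therefore $\cA=U(\fl)BR=U(\fn)R$, and Proposition \ref{prop:free} applies.
\end{proof}

\subsection{The intertwining operators}
Proposition \ref{prop:PW} gives $\cA^G=U(\fn)\vac=V$. For $E\in\Rep\slt$ define the $V$-module
\[
F(E)=(\cA\otimes E)^G=U(\fn)\otimes(R\otimes E)^G .
\]
The space $(R\otimes E)^G$ consists of the equivariant maps $G\to E$, that is, of the maps $\varphi_u(g)=gu$ with $u\in E$. The bijection $u\mapsto\varphi_u$ intertwines the action of $\slt$ on $E$ with right translations. So Proposition \ref{prop:free} shows that $F(E_r)$ is irreducible. A highest weight vector $u\in E_r$ gives a highest weight vector $\varphi_u$ of weight $(\frac{1-r}2,0)$. Hence
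\begin{equation}\label{eq:F}
F(E_r)\cong L[r],
\end{equation}
and in general $F(E)\in\cC$ is $U(\fn)$-free with $d(F(E))=\dim E$.

For $E,H\in\Rep\slt$, the formula
\begin{equation}\label{eq:Y}
\cY(a\otimes u,x)(b\otimes v)=Y(a,x)b\otimes u\otimes v\qquad(a,b\in\cA,\ u\in E,\ v\in H)
\end{equation}
is $G$-equivariant. By the Jacobi identity in $\cA$, it restricts to an intertwining operator of type $\binom{F(E\otimes H)}{F(E)\ F(H)}$. Let $\cY_\boxtimes$ denote the universal intertwining operator of a tensor product in $\cC$. There is then a unique homomorphism
\[
J_{E,H}:F(E)\boxtimes F(H)\to F(E\otimes H)\qquad\text{with}\qquad J_{E,H}\circ\cY_\boxtimes=\cY,
\]
and it is natural in $E$ and $H$.

\subsection{The Clebsch--Gordan rule}
The next lemma is Nahm's inequality \cite{N}. It holds for general vertex operator algebras; see \cite[Proposition 3.6]{MS} and \cite[Section 3]{H}. We include the short argument.

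\begin{lemma}\label{lem:nahm}
For $M_1,M_2\in\cC$ we have $d(M_1\boxtimes M_2)\le d(M_1)\,d(M_2)$.
\end{lemma}

\begin{proof}
Put $M=M_1\boxtimes M_2$. For $\theta\in M'$ let $\beta_\theta(m_1,m_2)=\langle\theta,\cY_\boxtimes(m_1,1)m_2\rangle$. The kernel of $\theta\mapsto\beta_\theta$ is stable under $L(0)$ by the commutator formula, so it is graded. The homogeneous components of the vectors $\cY_\boxtimes(m_1,1)m_2$ span $M$ \cite[Part III, Proposition 4.23]{HLZ}, so this kernel is zero.

The $\theta$ vanishing on $\fn M$ form a space of dimension $d(M)$. For such $\theta$, for $a\in\{\omega,W\}$ and $k\ge1$, the iterate and commutator formulas give
\begin{align*}
\beta_\theta(a_{-k}m_1,m_2)&=-\sum_{j\ge0}(-1)^{k+j}\binom{-k}{j}\beta_\theta(m_1,a_jm_2),\\
\beta_\theta(m_1,a_{-k}m_2)&=-\sum_{j\ge0}\binom{-k}{j}\beta_\theta(a_jm_1,m_2).
\end{align*}
In each term on the right, the total weight of the arguments is lower than on the left by $k+j\ge1$. The modes $a_{-k}$ span $\fn$. By induction on total weight, $\beta_\theta$ is determined by its restriction to $T_1\times T_2$, where $T_i$ is a graded complement of $\fn M_i$. The inequality follows.
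\end{proof}

\begin{theorem}\label{thm:fusion}
Each $J_{E,H}$ is an isomorphism. In particular,
\[
L[r]\boxtimes L[s]\cong\bigoplus_{i=0}^{\min\{r,s\}-1}L[r+s-1-2i].
\]
\end{theorem}

\begin{proof}
The constant term of $\cY(\varphi_u,x)\varphi_v$ is the pointwise product $g\mapsto gu\otimes gv$, which is $\varphi_{u\otimes v}$. These vectors generate $F(E\otimes H)$, so $J_{E,H}$ is surjective. Its target is $U(\fn)$-free of rank $\dim E\dim H$. Lemmas \ref{lem:add} and \ref{lem:nahm} give
\[
d(\ker J_{E,H})=d\big(F(E)\boxtimes F(H)\big)-\dim E\dim H\le0,
\]
so the kernel is zero. The fusion rule follows from \eqref{eq:F} and the decomposition of $E_r\otimes E_s$.
\end{proof}

\section{The equivalence with $\Rep\slt$ and rigidity}

The unit isomorphisms $\ell,\rho$, the braiding $\mathcal R$ and the associator $\alpha$ of $\cC$ are characterized as follows (\cite[Part VIII]{HLZ}; see also \cite[Section 2.1]{M1}). For $a\in V$ and real $z_1>z_2>z_1-z_2>0$,
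\begin{align*}
\ell\big(\cY_\boxtimes(a,x)m\big)&=Y(a,x)m,\\
\rho\big(\cY_\boxtimes(m,x)a\big)&=e^{xL(-1)}Y(a,-x)m,\\
\mathcal R\big(\cY_\boxtimes(m_1,x)m_2\big)&=e^{xL(-1)}\cY_\boxtimes(m_2,e^{\pi i}x)m_1,\\
\alpha\big(\cY_\boxtimes(m_1,z_1)\cY_\boxtimes(m_2,z_2)m_3\big)&=\cY_\boxtimes\big(\cY_\boxtimes(m_1,z_1-z_2)m_2,z_2\big)m_3 .
\end{align*}
The last identity is understood one weight component at a time. In each line, a morphism out of the relevant tensor product is determined by its values on the expressions appearing on the left.

\begin{theorem}\label{thm:equiv}
The pair $(F,J)$ is an equivalence of braided tensor categories from $\Rep\slt$, with its usual symmetry, to $\cC^s$.
\end{theorem}

\begin{proof}
By \eqref{eq:F} and Schur's lemma, $F$ is an equivalence of linear categories $\Rep\slt\to\cC^s$. We have $F(\C)=V$, and $J$ is a natural isomorphism by Theorem \ref{thm:fusion}. It remains to check that $J$ is compatible with $\ell,\rho,\mathcal R$ and $\alpha$.

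Compatibility with $\ell$ holds because \eqref{eq:Y} for $E=\C$ is the action of $V$ on $F(H)$. Compatibility with $\rho$, and the identity $J\circ\mathcal R=F(\mathrm{flip})\circ J$, follow from the skew-symmetry $Y(a,x)b=e^{xL(-1)}Y(b,-x)a$ in $\cA$.

Since $J\circ\cY_\boxtimes=\cY$, the identity $J\circ(1\boxtimes J)=J\circ(J\boxtimes1)\circ\alpha$ amounts to
\[
\cY(m_1,z_1)\cY(m_2,z_2)m_3=\cY\big(\cY(m_1,z_1-z_2)m_2,z_2\big)m_3 .
\]
By \eqref{eq:Y}, it suffices to prove the same equality for $Y$ and homogeneous $a,b,m\in\cA$. In any vertex algebra, $Y(a,x_1)Y(b,x_2)m$ and $Y(Y(a,x_1-x_2)b,x_2)m$ are expansions of one element of
\[
\cA[[x_1,x_2]][x_1^{-1},x_2^{-1},(x_1-x_2)^{-1}]
\]
(see \cite[Section 3.2]{FB}). By homogeneity, each weight component of this element is a rational function. Both expansions converge to it when $z_1>z_2>z_1-z_2>0$, which proves the equality.
\end{proof}

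\begin{theorem}\label{thm:rigid}
The tensor category $\cC$ is rigid.
\end{theorem}

\begin{proof}
Tensor functors preserve duals, so each $L[r]\cong F(E_r)$ is rigid. We now apply \cite[Theorem 4.4.1]{CMY}. It concerns a category of finite length grading-restricted generalized modules for a self-contragredient vertex operator algebra, closed under submodules, quotients and contragredients and carrying the braided tensor structure of \cite{HLZ}. It states that such a category is rigid if its simple objects are. The hypotheses hold by Theorems \ref{thm:length} and \ref{thm:braided}, since $V=L[1]$ is self-contragredient.
\end{proof}

\end{document}
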